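\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}

\title{A short proof of bispectrality for deformed
Calogero--Moser--Sutherland systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short self-contained proof of Feigin's theorems on the
Baker--Akhiezer functions and bispectral duality for the configurations
$C_n(l,m)$ and $A_{n,2}(m)$. One argument covers both series. The dual
difference operator is written as a sum of conjugated shifts, and its
invariance property follows from a telescoping product and an identity in one
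variable.
\end{abstract}

\section{Introduction}

The bispectral problem of Duistermaat and Gr\"unbaum \cite{DG} asks when the
eigenfunctions of a Schr\"odinger operator also solve an equation in the
spectral parameter. Multidimensional examples come from the generalized
Calogero--Moser--Sutherland operators
\begin{equation}\label{L}
L=\Delta-\sum_{\alpha\in A}
\frac{m_\alpha(m_\alpha+1)(\alpha,\alpha)}{\sinh^2(\alpha,x)}
\end{equation}
with integer multiplicities $m_\alpha$. For a root system such an operator has
a Baker--Akhiezer eigenfunction $\psi(k,x)$, which is characterized by
conditions in the spectral variables $k$ \cite{CV,VSC}. Chalykh \cite{Ch1}
proved that $\psi$ is an eigenfunction of a rational Macdonald--Ruijsenaars
operator $D$ in these variables, and he did the same for the deformation
$A_{n,1}(m)$. He showed that $D$ preserves the conditions in $k$ and then
obtained $\psi$ by iteration, in a formula of the type found by Berest
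\cite{B}.

Feigin \cite{F} extended these results to the configuration $C_n(l,m)$ of
\cite{CFV} and to the configuration $A_{n,2}(m)$ of \cite{CV2}. He found the
operators $D$, as well as the modified conditions in $k$ which $A_{n,2}(m)$
requires. His proofs treat the two series separately. Most of the work goes
into checking, for each type of hyperplane, first that $D$ creates no poles and
then that it preserves the conditions. The method was later applied to $AG_2$
by Feigin and Vrabec \cite{FV}, who gave general sufficient conditions for the
invariance. McWhinnie, Rooke and Vrabec \cite{MRV} applied it to $BC(l,1)$.
Their result includes the series $C_n(l,m)$, and they also verify the residues
and the conditions directly. There is a general approach to algebraic
integrability through the locus conditions in $x$ as well \cite{Ch3}, which we
do not use.

In this paper we prove the main results of \cite{F} (Theorems 4--7 there):
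existence of the Baker--Akhiezer function, the explicit formula for it, the
bispectral equations, and commutativity of the dual difference operators. We
keep Chalykh's iteration and replace the computations that support it. Both
configurations consist of the differences of vectors from a small set $\Omega$,
and for both of them
\[
D=\sum_{\omega\in\Omega}\mu_\omega\,F_\omega T_\omega F_\omega^{-1},
\]
where $T_\omega$ are shifts and $F_\omega$ are polynomials. There are then only
two kinds of hyperplanes. At a mirror of symmetry a parity argument suffices. At
any other hyperplane the operator splits along vertices and edges of the convex
hull of $\Omega$, and the single operator \eqref{E} in one variable accounts
for both the absence of poles and the invariance. In addition, the two highest
terms of $\psi$ are found together, without iterated difference operators.
Commutativity follows from a count of degrees, without the higher differential
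operators in $x$.

Several ingredients come from earlier work. For $A_{n,2}(m)$ the above form of
$D$, and the idea of adapting the positive subsystem to a term of $D$, appear
in \cite[Section 5]{F}. Our Lemma \ref{gauge} extends Lemma 3 of that paper,
which is proved there case by case. Splitting a deformed operator into one-term
and two-term parts is used in \cite[Section 7]{Ch2}. The statements of Section
2 are known \cite{CV,VSC,F}, and \eqref{top} is a closed form of the
highest-term computations in \cite{Ch1,F,FV}. All statements that we need are
proved below.

Section 2 recalls the definition of the Baker--Akhiezer function and derives
the Schr\"odinger equation. Section 3 describes the two configurations and their
difference operators in a common notation. Section 4 proves the invariance. In
Section 5 we construct the Baker--Akhiezer function and establish the duality.

\section{Baker--Akhiezer function and the Schr\"odinger operator}

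We write $v^2=(v,v)$ for the standard bilinear form on $\C^N$, $N\ge2$. Let $V$
be the real span of some basis of $\C^N$. Let $A\subset V$ be a finite set of
pairwise non-collinear vectors with $\alpha^2\ne0$ and with multiplicities
$m_\alpha\in\mathbb Z_{\ge0}$. Put $\Sigma=A\cup(-A)$, $m_{-\alpha}=m_\alpha$,
and
\[
M=\sum_{\alpha\in A}m_\alpha,\qquad
\pi(k)=\prod_{\alpha\in A}(k,\alpha)^{m_\alpha},\qquad
[\beta]=\prod_{j=1}^{m_\beta}(k+j\beta,\beta)\quad(\beta\in\Sigma).
\]
A \emph{positive subsystem} $A_+$ is the part of $\Sigma$ lying in a generic
half-space of $V$. A vector $\alpha\in A_+$ is an \emph{edge vector} if it is
not a non-negative combination of the other vectors of $A_+$.

\begin{definition}[\cite{F}]
Let $P(k,x)$ be a polynomial in $k$ with highest term $\pi(k)$ and with
coefficients meromorphic in $x$. Then $\psi=Pe^{(k,x)}$ is a
\emph{Baker--Akhiezer (BA) function} if, for every $A_+$ and every edge vector
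$\alpha\in A_+$,
\begin{equation}\label{ax}
\frac{\psi}{G}(k+s\alpha)=\frac{\psi}{G}(k-s\alpha)
\quad\text{at }(k,\alpha)=0,\quad s=1,\dots,m_\alpha,
\end{equation}
where $G=\prod_{\beta\in A_+\setminus\alpha}[\beta]$.
\end{definition}

Call a real linear form $\xi$ on $V$ an \emph{$\alpha$-form} if its zeros in
$\Sigma$ are exactly $\pm\alpha$. The polynomials $G$ which occur in \eqref{ax}
for a given $\alpha\in\Sigma$ are precisely
\[
G_\xi=\prod_{\beta\in\Sigma,\ \xi(\beta)>0}[\beta],
\qquad\xi\text{ an $\alpha$-form}.
\]
Indeed, an edge of the cone spanned by $A_+$ is cut out by a supporting form.
Conversely, a small perturbation of an $\alpha$-form defines a subsystem $A_+$
with the edge vector $\alpha$.

When $\alpha$ is fixed we write $k=k'+t\alpha$ with $(k',\alpha)=0$, and we
often omit the argument $k'$. Let $\cO_\alpha$ be the ring of fractions whose
numerator is entire and whose denominator is a product of affine functions,
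each non-constant in $k'$. This ring is stable under all shifts. Its elements
can be restricted to any hyperplane $t=t_0$, and those vanishing there are
divisible by $t-t_0$. Define the subring
\[
\cQ_\alpha=\{g\in\cO_\alpha:\ g(s)=g(-s)\text{ for }s=1,\dots,m_\alpha\}.
\]
Conditions \eqref{ax} say that $\psi\in G_\xi\cQ_\alpha$ for all
$\alpha\in\Sigma$ and all $\alpha$-forms $\xi$.

For fixed $x$ let $W_x$ be the space of all functions $f=P(k)e^{(k,x)}$, with
$P$ a polynomial, which satisfy \eqref{ax}. By the degree and the homogeneous
components of $f$ we mean those of $P$. Let $R_{\mathcal A}$ be the ring of
polynomials lying in every $\cQ_\alpha$. It contains $k^2$, and it acts on
$W_x$ by multiplication. We always assume that $\sinh(\alpha,x)\ne0$ for
$\alpha\in A$.

\begin{lemma}\label{lead}
Let $0\ne Pe^{(k,x)}\in W_x$ and $d=\deg P$. Let $P_0,P_1$ be the components of
$P$ of degrees $d$ and $d-1$. Then $\pi$ divides $P_0$, so that $d\ge M$. If
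$P_0=\pi$, then
\begin{equation}\label{P1}
\frac{P_1}{\pi}=-\sum_{\alpha\in A}
\frac{m_\alpha(m_\alpha+1)\alpha^2}{2(k,\alpha)}\coth(\alpha,x).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\alpha$ with $m=m_\alpha>0$ and put $y=(\alpha,x)$. Let $\nu$ be the
degree of $P$ in $k'$, and let $q(t)=\sum_j q_j(k')t^j$ be the part of $P$ of
degree $\nu$ in $k'$. The highest part of $G_\xi$ in $k'$ does not depend on
$t$. So if we clear the denominators in \eqref{ax} and compare the highest
parts in $k'$, we get $q(s)e^{sy}=q(-s)e^{-sy}$ for $s=1,\dots,m$.

This means that the functional $\phi\mapsto q(\partial_z)\phi|_{z=y}$ kills
$\sinh z,\dots,\sinh mz$. For $0\le j<m$ the span of these functions contains
\[
\phi_j=\sinh z\,(\cosh z-\cosh y)^j
=(\sinh y)^{j+1}(z-y)^j\Bigl(1+\frac{j+2}{2}(z-y)\coth y+\dots\Bigr).
\]
If $j=\deg_tq$ were less than $m$, the functional would not kill $\phi_j$.
Hence $\deg_tq\ge m$ and $\nu\le d-m$. Therefore $t^m$ divides $P_0$ and
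$t^{m-1}$ divides $P_1$. This proves the first claim.

If $P_0=\pi$, then $\nu=d-m$ and $\deg_tq=m$, and we have
$P_0=q_mt^m+O(t^{m+1})$, $P_1=q_{m-1}t^{m-1}+O(t^m)$. Applying the functional
to $\phi_{m-1}$ gives $q_{m-1}=-\frac12m(m+1)q_m\coth y$. Thus the two sides of
\eqref{P1} have the same polar part along each hyperplane $(k,\alpha)=0$. Their
difference has no poles and is homogeneous of degree $-1$, so it is zero.
\end{proof}

\begin{proposition}\label{schr}
If a BA function $\psi$ exists, then it is unique and $L\psi=k^2\psi$.
\end{proposition}

\begin{proof}
The difference of two BA functions lies in $W_x$ and has degree less than $M$,
so it vanishes by Lemma \ref{lead}. Conditions \eqref{ax} survive
differentiation in $x$, hence $(L-k^2)\psi\in W_x$. This function has degree at
most $M$, and its component of degree $M$ is
\[
2(k,\partial_x)P_1-\pi\sum_{\alpha\in A}
\frac{m_\alpha(m_\alpha+1)\alpha^2}{\sinh^2(\alpha,x)}.
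\]
This is zero by \eqref{P1}, and Lemma \ref{lead} applies again.
\end{proof}

\section{Configurations $C_n(l,m)$ and $A_{n,2}(m)$}

Let $n\ge2$. Both configurations are written in an orthogonal basis
$\{\bar e_i\}$, and $V$ is its real span.

For $C_n(l,m)$ we have $1\le i\le n$ and $l,m\in\mathbb Z_{\ge0}$, with
\[
\bar e_1^2=\dots=\bar e_{n-1}^2=a=2m+1,\qquad \bar e_n^2=b=2l+1.
\]
The set $A$ consists of the vectors $\bar e_i$ with multiplicities $m_i$ and
the vectors $\frac12(\bar e_i\pm\bar e_j)$, $i<j$, with multiplicities
$m_{ij}=m_{ji}$. Here $m_n=m$, and for $i,j<n$ we have $m_i=l$, $m_{in}=1$,
$m_{ij}=b/a$. If $n>2$, then $b/a$ is assumed to be an integer. We put
$\Omega=\{\pm\frac12\bar e_i\}$.

For $A_{n,2}(m)$ we have $0\le i\le n$, with
\[
\bar e_0^2=-m-1,\qquad \bar e_1^2=\dots=\bar e_{n-1}^2=1,\qquad \bar e_n^2=m.
\]
The set $A$ consists of the vectors $\bar e_i-\bar e_j$, $i<j$, with
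multiplicities $m_{ij}=m$ for $0<i<j<n$ and $m_{ij}=1$ otherwise. Here $m$ is a
positive integer. If $n=2$, it may be any complex number except $0,-1$. We put
$\Omega=\{\bar e_i\}$.

In both cases $\Sigma=\{\omega-\eta:\omega,\eta\in\Omega,\ \omega\ne\eta\}$.
The vectors of $\Sigma$ not orthogonal to a given $\omega\in\Omega$ are exactly
$\pm(\eta-\omega)$, $\eta\in\Omega\setminus\omega$. The parameters enter the
proofs only through three properties.
\begin{itemize}
\item[(i)] Let $\omega\ne\eta$. If $\omega^2=\eta^2$, the reflection with
respect to $\omega-\eta$ permutes $\Omega$ and preserves the multiplicities. If
$\omega^2\ne\eta^2$, then $\omega\perp\eta$ and $m_{\omega-\eta}=1$.
\item[(ii)] The number $\gamma=m_\beta(m_\beta+1)\beta^2\omega^2\eta^2$, where
$\beta=\omega-\eta$, is the same for all orthogonal pairs
$\omega,\eta\in\Omega$.
\item[(iii)] For $C_n(l,m)$ the number $\kappa=(2m_{2\omega}+1)\omega^2$ is the
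same for all $\omega\in\Omega$.
\end{itemize}
Property (i) is read off from the lists above. Substitution gives
$\gamma=2m(m+1)$ for $A_{n,2}(m)$, and $\gamma=ab(a+b)/32$, $\kappa=ab/4$ for
$C_n(l,m)$.

Let $T_\omega f(k)=f(k+2\omega)$, and let $\mu_\omega=1/\bar e_i^2$ when
$\omega$ is proportional to $\bar e_i$. Define
\begin{equation}\label{D}
D=\sum_{\omega\in\Omega}\mu_\omega F_\omega T_\omega F_\omega^{-1},\qquad
F_\omega=\prod_{\eta\in\Omega\setminus\omega}[\eta-\omega].
\end{equation}
For $\beta=\eta-\omega$ we have $m_\beta=1$ or $(2\omega,\beta)=-\beta^2$, by
(i). In either case $[\beta]/T_\omega[\beta]$ reduces to the single fraction
$(k+m_\beta\beta,\beta)/(k+\omega+\eta,\beta)$. Hence
\begin{equation}\label{Dexp}
D=\sum_{\omega\in\Omega}\mu_\omega\prod_{\eta\ne\omega}
\frac{(k,\omega-\eta)-m_{\omega-\eta}(\omega-\eta)^2}
{(k,\omega-\eta)+\omega^2-\eta^2}\;T_\omega .
\end{equation}
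For $A_{n,2}(m)$ this is the operator (5.1) of \cite{F}. For $C_n(l,m)$ put
$\bar k_i=(k,\bar e_i)$. The coefficient of the shift by $\pm\bar e_i$ is then
\[
\frac1{\bar e_i^2}\Bigl(1-\frac{m_i\bar e_i^2}{\pm\bar k_i}\Bigr)
\prod_{j\ne i}\ \prod_{\varepsilon=\pm1}
\Bigl(1-\frac{m_{ij}\bar e_i^2}
{\pm\bar k_i+\varepsilon\bar k_j+\frac12(\bar e_i^2-\bar e_j^2)}\Bigr),
\]
so $D$ is the operator (4.1) of \cite{F}.

\section{Invariance of the axiomatics}

We fix a vector $\alpha=\omega-\omega'\in\Sigma$, where
$\omega,\omega'\in\Omega$.

\begin{lemma}\label{gauge}
The space $\cM_\alpha=G_\xi\cQ_\alpha$ does not depend on the $\alpha$-form
$\xi$. If $\omega^2=\omega'^2$, then $\cM_\alpha=\cQ_\alpha$.
\end{lemma}

\begin{proof}
Let $\omega^2=\omega'^2$. The reflection $t\mapsto-t$ preserves $\xi$, so by
(i) it preserves $G_\xi$. Thus $G_\xi$ is a unit of the ring $\cQ_\alpha$.

Let $\omega^2\ne\omega'^2$, so that $m_\alpha=1$. We must show that
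$h=G_\xi(k'+\alpha)/G_\xi(k'-\alpha)$ is independent of $\xi$. A factor
$[\beta]$ contributes
\begin{equation}\label{h}
\prod_{j=1}^{m_\beta}
\frac{u+j\beta^2+(\alpha,\beta)}{u+j\beta^2-(\alpha,\beta)},
\qquad u=(k',\beta).
\end{equation}
Vectors orthogonal to both $\omega$ and $\omega'$ contribute $1$. The other
vectors of $\Sigma\setminus\{\pm\alpha\}$ split into pairs of opposite strings
$\pm B$, where
\[
B=\{\eta-\omega,\ \eta-\omega'\}\quad(\eta\in\Omega,\ \eta\perp\omega,\omega')
\qquad\text{or}\qquad B=\{2\omega,\ \omega+\omega',\ 2\omega'\}.
\]
The second type occurs only for $C_n(l,m)$. The vectors of a string differ by
multiples of $\alpha$, so they share the values of $u$ and of $\xi$. Hence
$G_\xi$ contains exactly one string from each pair. If $B$ contributes
$h_B(u)$, then by \eqref{h} the string $-B$ contributes $1/h_B(-u)$. It
therefore suffices to prove that $h_B(u)h_B(-u)=1$.

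All the products \eqref{h} involved telescope, because $m_\beta=1$ or
$2(\alpha,\beta)=\pm\beta^2$. For a string of the second type, (iii) gives
\[
h_B(u)=\frac{u+2\kappa}{u+2\omega^2}\cdot\frac{u+2\omega^2}{u+2\omega'^2}
\cdot\frac{u+2\omega'^2}{u+2\kappa}=1 .
\]
For a string of the first type put $\beta=\eta-\omega$ and
$r=\omega^2+m_\beta\beta^2$, and define $r'$ in the same way from $\omega'$.
Then
\[
h_B(u)=\frac{u+\eta^2}{u+r}\cdot\frac{u+r'}{u+\eta^2}=\frac{u+r'}{u+r}.
\]
We have $r+\eta^2=(m_\beta+1)\beta^2$. Also $r-\eta^2=2m_\beta\omega^2$, since
$m_\beta=1$ or $\omega^2=\eta^2$. Multiplying and using (ii) we get
$r^2=(\eta^2)^2+2\gamma/\eta^2$. The same holds for $r'$. So $r'^2=r^2$, and
$h_B(u)h_B(-u)=1$.
\end{proof}

\begin{remark}
For $C_n(l,m)$ the numbers $r,r'$ are positive. Hence $h=1$, and \eqref{ax} is
equivalent to the original conditions $\psi(k+s\alpha)=\psi(k-s\alpha)$ of
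\cite{VSC}. For $A_{n,2}(m)$ the case $r'=-r$ also occurs, for instance when
$\omega^2+\omega'^2+\eta^2=0$.
\end{remark}

\begin{proposition}\label{inv}
The operator $D$ preserves each space $\cM_\alpha$, and it preserves $W_x$.
\end{proposition}

\begin{proof}
a) Let $\omega^2=\omega'^2$, so that $\cM_\alpha=\cQ_\alpha$. By (i) the
operator $D$ commutes with the reflection $t\mapsto-t$. Each $T_\sigma$,
$\sigma\in\Omega$, shifts $t$ by some $\varepsilon\in\{0,\pm1\}$, and by
\eqref{Dexp} its coefficient lies in $(1-\varepsilon m_\alpha/t)\cO_\alpha$. It
is enough to consider $g\in\cQ_\alpha$ which is even or odd in $t$.

If $g$ is even, then $Dg$ is even and has at most a simple pole at $t=0$. So
it has no pole there, and $Dg\in\cQ_\alpha$. If $g$ is odd, it vanishes at all
integers $t$ with $|t|\le m_\alpha$. Then each function
$(1-\varepsilon m_\alpha/t)T_\sigma g$ is regular at $t=0$ and vanishes at
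$t=\pm1,\dots,\pm m_\alpha$. Again $Dg\in\cQ_\alpha$.

\smallskip
b) Let $\omega^2\ne\omega'^2$. Split $\Omega$ into blocks: the pair
$\{\omega,\omega'\}$, the pair $\{-\omega',-\omega\}$ in the case of
$C_n(l,m)$, and the single vectors orthogonal to $\omega,\omega'$. We show that
the part $D_S$ of the sum \eqref{D} taken over any one block $S$ preserves
$\cM_\alpha$.

Take the linear form equal to $-1$ on $S$ and to $0$ on the vectors of $\Omega$
orthogonal to $S$. It vanishes on $\alpha$. A small perturbation of it is an
$\alpha$-form $\xi$ with $\xi(\eta-\sigma)>0$ for all $\sigma\in S$,
$\eta\in\Omega\setminus S$. For each $\sigma\in S$, therefore, $G_\xi$ is the
product of $\prod_{\eta\notin S}[\eta-\sigma]$ and of factors $[\beta]$ with
$\beta\perp\sigma$. The latter commute with $T_\sigma$. By Lemma \ref{gauge} we
only have to check that $G_\xi^{-1}D_SG_\xi$ preserves $\cQ_\alpha$ for this
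$\xi$.

If $S=\{\sigma\}$, this operator is $\mu_\sigma T_\sigma$. It preserves
$\cQ_\alpha$ because $\sigma\perp\alpha$. If $S$ is a pair, we may assume that
$S=\{\omega,\omega'\}$, since $\alpha=(-\omega')-(-\omega)$. Then
\[
G_\xi^{-1}D_SG_\xi=\mu_\omega[-\alpha]\,T_\omega\,[-\alpha]^{-1}
+\mu_{\omega'}[\alpha]\,T_{\omega'}\,[\alpha]^{-1},
\qquad[\pm\alpha]=\alpha^2(1\pm t).
\]
Put $\theta=(\omega^2-\omega'^2)/\alpha^2$, so that $\theta\ne\pm1$. The
operators $T_\omega$ and $T_{\omega'}$ shift $t$ by $\theta+1$ and $\theta-1$,
and they shift $k'$ by the same vector. Also
$\mu_\omega:\mu_{\omega'}=\omega'^2:\omega^2=(1-\theta):(1+\theta)$. Up to a
constant factor and a shift of $k'$, our operator is thus
\begin{equation}\label{E}
Eg(t)=\frac{(1-\theta)(t-1)\,g(t+\theta+1)+(1+\theta)(t+1)\,g(t+\theta-1)}
{t+\theta}.
\end{equation}
Let $g\in\cQ_\alpha$. At $t=-\theta$ the numerator equals
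$(1-\theta^2)(g(-1)-g(1))=0$, so $Eg\in\cO_\alpha$. Moreover
$Eg(1)=2g(\theta)=Eg(-1)$. Hence $Eg\in\cQ_\alpha$.

\smallskip
Finally, let $f\in W_x$. By \eqref{Dexp} the function $e^{-(k,x)}Df$ is
rational, with possible poles only along hyperplanes
$(k,\alpha)=\mathrm{const}$, $\alpha\in A$. As
$Df\in\cM_\alpha\subset\cO_\alpha$ for every $\alpha\in\Sigma$, there are no
poles, and $Df\in W_x$.
\end{proof}

\section{Bispectral duality}

Put
\[
\lambda(x)=\sum_{\omega\in\Omega}\mu_\omega e^{2(\omega,x)},\qquad
v=\nabla\lambda=\sum_{\omega\in\Omega}2\mu_\omega e^{2(\omega,x)}\omega,\qquad
c(x)=M!\,\pi(v).
\]
In terms of $\bar x_i=(x,\bar e_i)$ we have, for $A_{n,2}(m)$,
\[
\lambda=\sum_{i=0}^n\frac{e^{2\bar x_i}}{\bar e_i^2},\qquad
c=2^MM!\prod_{i<j}(e^{2\bar x_i}-e^{2\bar x_j})^{m_{ij}},
\]
and for $C_n(l,m)$,
\[
\lambda=\sum_{i=1}^n\frac{2\cosh\bar x_i}{\bar e_i^2},\qquad
c=M!\prod_i(2\sinh\bar x_i)^{m_i}
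\prod_{i<j}\bigl(\sinh(\bar x_i-\bar x_j)\sinh(\bar x_i+\bar x_j)\bigr)^{m_{ij}}.
\]
In particular $c(x)\not\equiv0$.

\begin{theorem}\label{BA}
Each of the configurations $C_n(l,m)$ and $A_{n,2}(m)$ has a unique BA
function. It is given by
\[
\psi(k,x)=c(x)^{-1}\bigl(D-\lambda(x)\bigr)^M\bigl(Q(k)e^{(k,x)}\bigr),
\]
where
$Q(k)=\prod_{\alpha\in A}\prod_{s=1}^{m_\alpha}
(k+s\alpha,\alpha)(k-s\alpha,\alpha)$.
\end{theorem}

\begin{proof}
Let $f=Pe^{(k,x)}\in W_x$ have degree at most $d$, and let $P_0$ be its
component of degree $d$. By Proposition \ref{inv} we have
$(D-\lambda)f\in W_x$, and by \eqref{D}
\[
(D-\lambda)f=e^{(k,x)}\sum_{\omega\in\Omega}\mu_\omega e^{2(\omega,x)}
F_\omega\,(T_\omega-1)(P/F_\omega).
\]
On rational functions $T_\omega-1$ lowers the degree, and to the leading order
it acts as the derivative $\partial_{2\omega}$ in $k$. The highest term of
$F_\omega$ differs from $\pi$ by a factor which is constant along $\omega$.
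Hence $(D-\lambda)f$ has degree at most $d-1$, and its component of that degree
is
\begin{equation}\label{top}
\pi\,\partial_v(P_0/\pi).
\end{equation}

The function $Qe^{(k,x)}$ lies in $W_x$, since both sides of \eqref{ax} vanish
for it. Its highest term is $\pi^2$. So $(D-\lambda)^M(Qe^{(k,x)})$ lies in
$W_x$, has degree at most $M$, and its component of degree $M$ is
$\pi\,\partial_v^M\pi=c(x)\pi$. Thus $\psi$ is a BA function. It is unique by
Proposition \ref{schr}.
\end{proof}

\begin{remark}
For $C_n(l,m)$ the normalizing function printed in the arXiv version of
\cite{F} is $4^{\sum_{i<j}m_{ij}}c(x)$. This constant factor has to be removed
for the highest term of $\psi$ to be exactly $\pi$.
\end{remark}

\begin{theorem}
For $C_n(l,m)$ and $A_{n,2}(m)$ the BA function satisfies
\[
L\psi=k^2\psi,\qquad D\psi=\lambda(x)\psi .
\]
It is an eigenfunction of all the difference operators
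\[
D_p=\mathrm{ad}_D^{\deg p}\,p(k),\qquad p\in R_{\mathcal A},
\]
where $\mathrm{ad}_DX=DX-XD$. These operators commute with each other and with
$D$.
\end{theorem}

\begin{proof}
The first equation is Proposition \ref{schr}. By the preceding proof,
$(D-\lambda)\psi$ lies in $W_x$ and has degree less than $M$. So it is zero by
Lemma \ref{lead}.

Define the degree of a difference operator with rational coefficients as the
largest degree of its coefficients. By \eqref{Dexp}, $D$ is the sum of
$\sum\mu_\omega T_\omega$ and an operator of degree at most $-1$. Taking the
commutator with either summand lowers the degree by at least one. Hence
$\deg D_p\le0$. Both $D$ and $p$ preserve $W_x$, so $D_p\psi$ is an element of
$W_x$ of degree at most $M$. By Lemma \ref{lead} every such element is a
multiple of $\psi$. Therefore $D_p\psi=a_p(x)\psi$ for some function $a_p$.

It follows that $[D,D_p]$ and $[D_p,D_q]$ annihilate $\psi$ for all
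$p,q\in R_{\mathcal A}$. It remains to see that no non-zero difference operator
with rational coefficients does so. Suppose that
$\sum_\tau b_\tau(k)\psi(k+\tau,x)=0$, where, after clearing denominators, the
$b_\tau$ are polynomials, not all zero. Let $b_\tau^0$ be their components of
degree $\max_\tau\deg b_\tau$. The highest terms in $k$ give
$\pi(k)\sum_\tau b^0_\tau(k)e^{(\tau,x)}=0$ for generic $x$. This contradicts
the linear independence of the exponentials $e^{(\tau,x)}$.
\end{proof}

\end{document}
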